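\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\chif}{\chi^*_k}
\newcommand{\eps}{\varepsilon}
\title{Fractional $1/k$-majority coloring of digraphs:\\the sharp bound for large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a $1/k$-majority coloring of a digraph, each vertex shares its color with at most a $1/k$ proportion of its outneighbors. It is known that $2k$ colors always suffice and that $2k-1$ may be necessary. Gir\~ao, Kittipassorn and Popielarz asked whether $2k-1$ always suffice; the case $k=2$ is the majority coloring conjecture. We settle the fractional form of this question for all sufficiently large $k$: every digraph has fractional $1/k$-majority coloring number at most $2k-1$. Equality holds exactly when some terminal strong component is a regular tournament on $2k-1$ vertices. Otherwise the value is at most $2k-1-c$, and minimum outdegree at least $k$ lowers it to at most $(2-c)k$, where $c>0$ is absolute. For large $k$ we also answer the original, integral question affirmatively for all regular digraphs. The proofs use a random process of insertions and deletions in which every vertex expires after a prescribed number of events in its outneighborhood.
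\end{abstract}

\section{Introduction}
Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} showed that any digraph can be colored with four colors so that no vertex has the same color as more than half of its outneighbors. They conjectured that three colors are enough. They also asked what happens when one half is replaced by $1/k$. Such a coloring is called a \emph{$1/k$-majority coloring}.

Anholcer, Bosek and Grytczuk~\cite{ABG} proved that $k^2$ colors suffice. Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} and Knox and \v{S}\'amal~\cite{KS} reduced this number to $2k$, with a Perron--Frobenius argument that also appears in Alon~\cite{Alon}. In a regular tournament on $2k-1$ vertices all colors must be distinct, so the optimal number is $2k-1$ or $2k$. Gir\~ao et al.~\cite[Question~4]{GKP} asked whether it is always $2k-1$. The bound $2k$ has since been extended to weighted and online colorings~\cite{MrsCorrect}. For $k=2$, three colors are known to suffice for random digraphs~\cite{ACKK} and for digraphs of maximum outdegree at most four~\cite{ALSS}. Anastos, Lamaison, Steiner and Szab\'o~\cite{ALSS} single out $r$-regular digraphs as a benchmark, and leave it open for $5\le r\le143$.

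We study the fractional relaxation, which was proposed for $k=2$ in~\cite{KOSZW}. Call $S\subseteq V(D)$ \emph{stable} if $|N^+(v)\cap S|\le d^+(v)/k$ for all $v\in S$, and put
\[
\chif(D)=\min\Bigl\{\sum_{S\text{ stable}}w_S:\ w_S\ge0,\quad \sum_{S\ni v}w_S\ge1\text{ for all }v\in V(D)\Bigr\}.
\]
The results above place $\sup_D\chif(D)$ between $2k-1$ and $2k$. For $k=2$, the upper bound was lowered to $3.9602$ in~\cite{ALSS}, and to $523/140$ by Ben-Ameur and Maddaloni~\cite{BM}. The latter authors close with two extremal questions. The first is whether the directed triangle gives the largest value. The second is whether the value drops to at most $8/3$ when no terminal strong component is a directed triangle. To our knowledge, the supremum had not been determined for any $k\ge2$.

Our main result determines it for all but finitely many $k$.

\begin{theorem}\label{thm:general}
For all sufficiently large $k$, every digraph $D$ satisfies $\chif(D)\le2k-1$.
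\end{theorem}

We also identify the extremal digraphs and show that all others are separated from them by a gap. This is the analogue of the second question of~\cite{BM}.

\begin{theorem}\label{thm:gap}
There is a constant $c>0$ such that the following holds for all sufficiently large $k$.
\begin{enumerate}
\item[(i)] If a terminal strong component of $D$ is a regular tournament on $2k-1$ vertices, then $\chif(D)=2k-1$. Otherwise $\chif(D)\le2k-1-c$.
\item[(ii)] If $D$ has minimum outdegree at least $k$, then $\chif(D)\le(2-c)k$.
\end{enumerate}
\end{theorem}

The degree condition in (ii) is best possible, since the extremal tournaments have outdegree $k-1$. On regular digraphs our construction can be made local, and it then produces ordinary colorings.

\begin{theorem}\label{thm:regular}
There is a constant $c>0$ such that the following holds for all sufficiently large $k$ and all $r$. Every $r$-regular digraph has a $1/k$-majority coloring with $2k-1$ colors. If $r\ge k$, then $(2-c)k$ colors suffice.
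\end{theorem}

The threshold on $k$ is an absolute constant, but it is very large and we have not optimized it. In particular, we do not settle the case $k=2$.

The proof mixes two random stable sets. One comes from independent sampling followed by deletion, as in~\cite[Lemma~18]{ALSS}, and serves vertices whose outneighbors have large outdegree. Mixing two distributions to balance their guarantees is also a feature of~\cite{BM}. The other set comes from a process of insertions and deletions related to the Glauber dynamics of the hard-core model, where tuning local parameters to obtain prescribed marginals is a familiar device. The new ingredients are an expiry rule and the survival analysis that it allows. This analysis needs no information about correlations between outneighbors.

Digraphs are finite and have no loops or parallel arcs, but may have opposite arcs. A digraph is \emph{$r$-regular} if all indegrees and outdegrees equal $r$. A strong component is \emph{terminal} if no arc leaves it. We write $N(v)=N^+(v)$, $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$, and put
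\[
\tau(v)=\lfloor d(v)/k\rfloor+1,\qquad p=\frac1{2k-1}.
\]
The \emph{load} of $v$ in a set $S$ is $|N(v)\cap S|$, and $v$ is \emph{overloaded} if its load is at least $\tau(v)$. Thus a set is stable when none of its members is overloaded. A vertex is \emph{strict} if $\tau(v)=1$, and \emph{tolerant} otherwise.

\section{The random construction}\label{sec:construction}
\subsection{From a random set to a fractional coloring}
If a random stable set $S$ contains each vertex with probability at least $x>0$, then the weights $w_I=\Pp(S=I)/x$ show that $\chif(D)\le1/x$. Theorem~\ref{thm:general} therefore follows from the next statement.

\begin{proposition}\label{prop:main}
There is a constant $0<\gamma<1$ such that, for all sufficiently large $k$, every digraph has a random stable set containing each strict vertex with probability at least $p$ and each tolerant vertex with probability at least $(1+\gamma)p$.
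\end{proposition}

In proving the proposition we may assume that
\begin{equation}\label{eq:degrees}
d(v)=k\tau(v)-1\qquad\text{for every vertex }v.
\end{equation}
Indeed, add a complete digraph on $2k$ new vertices, and join each old vertex $v$ to $k\tau(v)-1-d(v)\le k-1$ of them. This leaves $\tau(v)$ unchanged, so stable sets of the new digraph restrict to stable sets of the old one. We assume~\eqref{eq:degrees} until the end of Section~\ref{sec:survival}.

Fix the constants
\begin{gather*}
T=1000,\qquad \eps=10^{-6},\qquad \eta=e^{-8T/\eps},\qquad \omega=2^{-13}\eta\eps^4,\\
\sigma_i=\frac{\omega}{100}\Bigl(\frac{\eps}{100}\Bigr)^{i-1},\qquad \sigma=\sigma_T,\qquad H=640/\sigma,
\end{gather*}
and assume throughout that $k\ge2640/\sigma$.

\subsection{Why let vertices expire?}
We first describe the idea informally. Let all vertices try to enter a set at the same rate, and remove a vertex when it becomes overloaded. A vertex that enters with load $Y$ stays until its outneighbors have made at least $\tau-Y$ attempts. If every vertex is present with probability $\mu$, this gives roughly $\mu\ge(\tau-d\mu)/d$, that is, $\mu\ge1/(2k)$. For a strict vertex, an exact calculation gives $1/(2k-1)$.

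A tolerant vertex stays longer if some attempts of its outneighbors fail, or if some outneighbors leave before it does. In an arbitrary digraph it is hard to show that this happens. We therefore make each vertex expire after $2\tau-1$ attempts in its outneighborhood, whether or not they succeed. This does not affect the estimate above, and it guarantees departures using the attempt times alone.

A vertex that gains in this way can afford to try less often, which passes part of the gain to its inneighbors. The tolerant vertices that receive no gain will have large outdegree, as will almost all of their outneighbors. Independent sampling works well for them.

\subsection{Insertion and deletion}\label{sec:process}
The construction allows a set of \emph{frozen} vertices, which may be empty. A random subset $X$ of the frozen vertices is chosen at the start and is present at all times. The other frozen vertices are never present.

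Every nonfrozen vertex $v$ has an independent Poisson clock of rate $\lambda_v\in[1/2,1]$ and an acceptance probability $a_v\in[0,1]$. It is absent at time zero, and it carries a counter while it is present. When the clock of $z$ rings, perform the following steps.
\begin{enumerate}
\item Remove $z$ if it is present. Increase by one the counter of each present nonfrozen inneighbor $v$ of $z$. If this counter reaches $2\tau(v)-1$, then $v$ \emph{expires} and is removed.
\item If the load of $z$ is now less than $\tau(z)$, insert $z$ with probability $a_z$, using a fresh coin, and set its counter to zero.
\item Remove simultaneously all present nonfrozen vertices that are overloaded.
\end{enumerate}
After each ring, no present nonfrozen vertex is overloaded. Consequently step~3 removes only inneighbors of $z$, and a vertex $v$ can be removed only at a ring in $N[v]$.

Let $S_s$ be the set of vertices present at time $s$. Given a horizon $h>0$, choose $t$ uniformly in $[0,h]$, independently of everything else, and put
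\[
S=S_t,\qquad \mu_v=\Pp(v\in S),\qquad \Lambda_v=\sum_{u\in N(v)}\lambda_u,
\]
where $\lambda_u=0$ for frozen $u$. If there are no frozen vertices, $S$ is stable.

\subsection{Calibrating the acceptance probabilities}
\begin{lemma}\label{lem:calibrate}
Fix the rates, the horizon, the law of $X$, and a target $\pi_v>0$ for each nonfrozen vertex. The acceptance probabilities can be chosen so that every nonfrozen $v$ satisfies $\mu_v\le\pi_v$, and $a_v=1$ whenever $\mu_v<\pi_v$.
\end{lemma}
\begin{proof}
The expected number of rings in $[0,h]$ is finite, so coupling the coins shows that each $\mu_v$ is continuous in the vector $a$. Map $a$ to the vector whose coordinate at $v$ is the point of $[0,1]$ nearest to $a_v+\pi_v-\mu_v$. By Brouwer's theorem this map has a fixed point. There, $\mu_v<\pi_v$ forces $a_v=1$. The inequality $\mu_v>\pi_v$ would force $a_v=0$ and hence $\mu_v=0$, which is impossible.
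\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lp{0.72\linewidth}@{}}
\toprule
Notation & Meaning\\
\midrule
$\tau(v)$ & Smallest load forbidden at $v$.\\
$\lambda_v,\ \Lambda_v$ & Clock rate of $v$; total clock rate of its outneighbors.\\
$a_v,\ \mu_v$ & Acceptance probability; probability that $v\in S$.\\
$Y,\ W$ & Load of the vertex under study; its waste (Section~\ref{sec:stay}).\\
$G,\ R$ & Tolerant vertices that gain from the process; the remaining tolerant vertices (Section~\ref{sec:cover}).\\
\bottomrule
\end{tabular}
\caption{Notation for the proof of Proposition~\ref{prop:main}.}
\end{table}

\section{Survival probabilities}\label{sec:survival}
We express $\mu_v$ through the length of a stay of $v$. We then give two conditions that make stays longer, and show that their effect reaches every tolerant vertex with $\tau(v)<T$. When a vertex $v$ is fixed, we write $N,d,\tau,\Lambda$ for $N(v),d(v),\tau(v),\Lambda_v$, and put $Y=|N\cap S|$.

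\subsection{The length of a stay}\label{sec:stay}
Fix a nonfrozen vertex $v$, and add one extra ring of its clock at the random time $t$. We call it the \emph{test ring}. The set present just before it is $S$. Let $\ell$ be the time from the test ring until $v$ is next removed, with $\ell=0$ if the test ring does not insert $v$.

\begin{lemma}\label{lem:stay}
We have
\[
\lambda_v\E\ell-\frac{\tau(2\tau-1)}{h(\Lambda+\lambda_v)^2}\le\mu_v\le\lambda_v\E\ell .
\]
The same inequalities hold conditionally on $X$.
\end{lemma}
\begin{proof}
The total time for which $v$ is present in $[0,h]$ is the sum, over its rings, of the part of the resulting stay that lies in $[0,h]$. The Mecke formula for Poisson processes~\cite[Chapter~4]{LP} evaluates the expectation of such a sum by adding a ring at each time and integrating against the rate. It gives $\mu_v=\lambda_v\E\min(\ell,h-t)$, and the upper bound follows.

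Let $\bar\ell$ be the waiting time for $2\tau-1$ further rings in $N[v]$. Then $\ell\le\bar\ell$, and $\bar\ell$ is independent of $t$. Hence
\[
\E\bigl(\ell-(h-t)\bigr)_+\le\frac{\E\bar\ell^{\,2}}{2h}=\frac{\tau(2\tau-1)}{h(\Lambda+\lambda_v)^2},
\]
which gives the lower bound. The argument applies to each fixed value of $X$.
\end{proof}

\begin{lemma}[Strict vertices]\label{lem:strict}
If $v$ is strict and $\lambda_v=1$, then
\begin{equation}\label{eq:strict}
\mu_v\ge\frac{a_v(1-\E Y)}{1+\Lambda}-\frac1h,\qquad
\Pp(v\in S\mid X)\le\frac{a_v}{1+\Lambda}.
\end{equation}
If also $a_v=1$, and $\mu_u+p\lambda_u\le2p$ for every $u\in N$, then $\mu_v\ge p-1/h$.
\end{lemma}
\begin{proof}
The test ring inserts $v$ with probability at least $a_v\Pp(Y=0)\ge a_v(1-\E Y)$. Given $X$, it does so with probability at most $a_v$. Once inserted, $v$ stays exactly until the next ring in $N[v]$, for an expected time $1/(1+\Lambda)$. Lemma~\ref{lem:stay} now gives~\eqref{eq:strict}. Under the additional hypothesis,
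$1-\E Y\ge1-2p(k-1)+p\Lambda=p(1+\Lambda)$.
\end{proof}

Now suppose that no vertex is frozen, that $v$ is tolerant, and that $a_v=1$. Consider the \emph{auxiliary experiment} in which the clock of $v$ is switched off after the test ring. Give the test ring the number $0$, and number the subsequent rings in $N$ by $1,2,\ldots$. Let $u_i$ be the vertex at ring $i\ge1$. The vertices $u_i$ are independent of one another and of $S$. Each equals any given vertex of $N$ with probability between $1/(2d)$ and $2/d$.

Issue a \emph{token} to every vertex of $N\cap S$ just before ring~$0$, and issue a token to $u_i$ at step~2 of ring~$i$. A token is \emph{live} as long as its holder has been present without interruption since it was issued, and \emph{dead} otherwise. In particular, a failed insertion produces a dead token. Every present vertex of $N$ holds exactly one live token, because a vertex is removed at the start of its own ring.

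Put $m=\tau-Y$. If $m\ge1$, exactly $\tau$ tokens have been issued by the end of step~2 of ring~$m$. The \emph{waste} $W$ is the number of these tokens that are dead at that moment. If $m\le0$, put $W=0$.

\begin{lemma}[Tolerant vertices]\label{lem:tolerant}
If no vertex is frozen, $v$ is tolerant and $a_v=1$, then
\[
\mu_v\ge\frac{\lambda_v}{\Lambda}\Bigl(\tau-\E Y+\frac12\E W\Bigr)-\frac{32}{k^2}-\frac{8}{hk^2}.
\]
\end{lemma}
\begin{proof}
In the auxiliary experiment, let $L$ be the number of the ring that removes $v$, and let $\ell'$ be the duration of its stay. Both are zero if $v$ is not inserted.

Suppose that $m\ge1$. Then $v$ is inserted. After step~2 of ring~$i$, its load is at most $Y+i$ if $i<m$, and at most $Y+i-W$ if $i\ge m$. It is therefore not overloaded before ring $m+W$. Since $m\le\tau$, $W\le\tau$ and $\tau\ge2$,
\[
L\ge\min(2\tau-1,\,m+W)\ge m+\min(\tau-1,W)\ge m+W/2 .
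\]
The inequality $L\ge m+W/2$ also holds when $m\le0$.

The event $L\ge i$ is decided at ring $i-1$, and the waiting time for ring $i$ is independent of the past. Thus $\E\ell'=\E L/\Lambda$. Since $L\le2\tau-1$, we also have $\E(\ell')^2\le4\tau^2/\Lambda^2$. In the original process, $\ell$ is the minimum of $\ell'$ and an independent exponential time of rate $\lambda_v\le1$. Hence
\[
\E\ell\ge\E\ell'-\tfrac12\E(\ell')^2\ge\frac{\E L}{\Lambda}-\frac{2\tau^2}{\Lambda^2}.
\]
Apply Lemma~\ref{lem:stay}, using $\Lambda\ge k\tau/4$ and $\Lambda+\lambda_v\ge k\tau/2$.
\end{proof}

\subsection{Two sources of waste}
Let $v$ be tolerant. An outneighbor $u$ is \emph{volatile for $v$} if $u$ is strict, or if
\[
\tau(v)<T\quad\text{and}\quad |N(u)\setminus N[v]|\ge\eps d(u).
\]
A \emph{missing pair} of a vertex set $A$ is an ordered pair $(u,z)\in A\times A$, possibly with $u=z$, that is not an arc. We call $v$ \emph{dense} if $\tau(v)<T$ and both of the following hold:
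\begin{enumerate}
\item[(D1)] all but at most $d(v)/20$ outneighbors $u$ of $v$ satisfy $\tau(u)=\tau(v)$ and $v\in N(u)$;
\item[(D2)] $N(v)$ has at most $8\eps d(v)^2$ missing pairs.
\end{enumerate}
Let $G_1$ be the set of tolerant vertices $v$ that are dense or have at least $\eps d(v)$ volatile outneighbors. Volatile outneighbors create waste by expiring early. At a dense vertex, waste comes from a failed insertion.

\begin{lemma}\label{lem:waste}
Suppose that no vertex is frozen and that $\mu_u\le(1+\sigma_1)p$ for all $u$. If $v\in G_1$ and $a_v=1$, then $\E W\ge\omega\tau$.
\end{lemma}
\begin{proof}
Since $dp\le(1+1/k)\tau/2$, the hypothesis gives
\begin{equation}\label{eq:marginal}
\mu_u\le\Bigl(1+\frac\eps4\Bigr)\frac{\tau}{2d}\qquad\text{for all }u.
\end{equation}

\paragraph{Many volatile outneighbors.}
Let $U$ be the set of volatile outneighbors, and suppose that $|U|\ge\eps d$. \emph{Period} $i$ is the time interval that starts just after ring $i-1$ and ends with ring $i$, which it includes. We claim that, for each $u\in U$, a given period contains at least $2\tau(u)-1$ rings in $N(u)$ with probability at least $\eta/\tau$, independently of the past.

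If $u$ is strict, the clocks in $N(u)\setminus\{v\}$ have total rate at least $(k-2)/2\ge k/4$. As $\Lambda\le k\tau$, the first ring in $N(u)\cup N$ belongs to $N(u)$ with probability at least $1/(1+4\tau)\ge\eta/\tau$. If $u$ is tolerant, then $\tau<T$, and the clocks in $N(u)\setminus N[v]$ have total rate $\rho\ge\eps k\tau(u)/4$. They ring $2\tau(u)$ times before the next ring in $N$ with probability
\[
(1+\Lambda/\rho)^{-2\tau(u)}\ge e^{-2\tau(u)\Lambda/\rho}\ge e^{-8T/\eps}=\eta .
\]
This proves the claim.

By the expiry rule, such a period kills any earlier token of $u$, at the latest in step~1 of its final ring. Condition on $S$, with $m\ge1$. A token issued to a vertex of $U$ at ring $i$, where $0\le i<m$, is therefore counted by $W$ with probability at least
\[
1-(1-\eta/\tau)^{m-i}\ge\frac{\eta(m-i)}{2\tau}.
\]
Each $u_i$ belongs to $U$ with probability at least $\eps/2$. Writing $Y_U=|U\cap S|$, we obtain
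\begin{equation}\label{eq:waste}
\E(W\mid S)\ge\frac{\eta}{2\tau}\Bigl(mY_U+\frac\eps2\cdot\frac{m(m-1)}2\Bigr)\ge\frac{\eta\eps}{8\tau}\,m\,(m-1+Y_U).
\end{equation}

Put $Z=Y-Y_U/2\ge0$. By~\eqref{eq:marginal}, $\E Z\le(1-\eps/2)(1+\eps/4)\tau/2\le(1-\eps/4)\tau/2$. Markov's inequality shows that $Z<(1-\eps/8)\tau/2$ with probability at least $\eps/8$. On this event,
\[
m\ge\tau-2Z>\frac{\eps\tau}8,\qquad
m-1+Y_U\ge\tau-1-Z>\frac\tau2-1+\frac{\eps\tau}{16}\ge\frac{\eps\tau}{16}.
\]
Substitution in~\eqref{eq:waste} gives $\E W\ge2^{-13}\eta\eps^4\tau=\omega\tau$.

\paragraph{Dense vertices.}
Suppose that $v$ is dense. By~\eqref{eq:marginal} and Markov's inequality, $\Pp(m\ge1)\ge0.49$. Let $A$ be the event that $m\ge1$, that $\tau(u_m)=\tau$, and that $u_m$ has arcs to $v$, to every vertex of $N\cap S$, and to $u_1,\ldots,u_{m-1}$.

We claim that $W\ge1$ on $A$. Otherwise the first $\tau-1$ tokens are live during step~2 of ring $m$, so their holders are distinct present outneighbors of $u_m$. The vertex $v$ is present too, since it has not yet been overloaded and $m<2\tau-1$. Thus $u_m$ has load at least $\tau(u_m)$ and is not inserted. Its token is dead, a contradiction.

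Given $m\ge1$, the vertex $u_m$ is an exception in (D1) with probability at most $1/10$. By (D2) and~\eqref{eq:marginal}, the probability that $m\ge1$ and $u_m$ misses a vertex of $N\cap S$ is at most $(2/d)(\tau/d)\,8\eps d^2=16\eps\tau$. The probability that $m\ge1$ and $u_m$ misses some earlier $u_i$ is at most $\tau(2/d)^2\,8\eps d^2=32\eps\tau$. Consequently
\[
\E W\ge\Pp(A)\ge0.49-0.1-48\eps T>\frac14\ge\omega\tau.\qedhere
\]
\end{proof}

\subsection{Reaching all small outdegrees}\label{sec:cover}
For $i\ge1$, obtain $G_{i+1}$ from $G_i$ by adding every tolerant vertex $v$ with at least $\eps d(v)$ outneighbors in $G_i$. Put $G=G_T$, and let $R$ be the set of tolerant vertices outside $G$.

\begin{lemma}\label{lem:cover}
Every vertex with $2\le\tau(v)<T$ belongs to $G_{\tau(v)}$. Hence each $v\in R$ satisfies $\tau(v)\ge T$ and has fewer than $\eps d(v)$ strict outneighbors.
\end{lemma}
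\begin{proof}
The second assertion follows from the first and the definition of $G_1$. We prove the first by induction on $\tau=\tau(v)$.

If $v$ has at least $\eps d$ volatile outneighbors, then $v\in G_1$. If it has at least $\eps d$ outneighbors $u$ with $2\le\tau(u)<\tau$, then these lie in $G_{\tau-1}$ by induction, and $v\in G_\tau$. We may therefore assume that the set $M$ of nonvolatile outneighbors with $\tau(u)\ge\tau$ has size at least $(1-2\eps)d$.

Each $u\in M$ satisfies $(1-\eps)d(u)<|N[v]|=k\tau$. Since $(1-\eps)(k\tau+k-1)>k\tau$, it follows from~\eqref{eq:degrees} that $\tau(u)=\tau$ and $d(u)=d$. Therefore
\[
|N\setminus N(u)|=|N(u)\setminus N|\le\eps d+1\le2\eps d\qquad(u\in M).
\]
In particular, $N$ has at most $4\eps d^2$ missing pairs. So at most $160\eps d$ vertices of $N$ are the second entry of more than $d/40$ missing pairs of $N$.

Let $u$ be any vertex of $M$ other than these. The set $N(u)$ has at most $2\eps d$ vertices outside $N$, at most $2\eps d$ vertices in $N\setminus M$, and at most $d/40$ vertices in $M$ without an arc to $u$. Thus $u$ satisfies (D1). Moreover, $N(u)$ has at most $4\eps d^2+2\cdot2\eps d^2$ missing pairs, so $u$ satisfies (D2). We have found at least $(1-162\eps)d\ge\eps d$ dense outneighbors of $v$, and therefore $v\in G_2\subseteq G_\tau$.
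\end{proof}

\subsection{Two distributions and their mixture}
\begin{lemma}\label{lem:first}
Let $h\ge H/k$, with no frozen vertices. The rates and acceptance probabilities can be chosen so that
\[
\mu_v\ge
\begin{cases}
p-1/h&\text{if $v$ is strict},\\
(1+\sigma)p&\text{if }v\in G,\\
(1-\sigma/20)p&\text{if }v\in R.
\end{cases}
\]
\end{lemma}
\begin{proof}
For $v\in G$, put $s_v=\sigma_i$, where $i$ is least with $v\in G_i$. Put $s_v=0$ for all other vertices. Apply Lemma~\ref{lem:calibrate} with
\[
\lambda_v=1-2s_v,\qquad \pi_v=(1+s_v)p .
\]
A vertex that attains its target satisfies the conclusion, so we need only consider a vertex $v$ with $a_v=1$. Every vertex $u$ has $\mu_u+p\lambda_u\le2p$. Lemma~\ref{lem:strict} therefore settles the case in which $v$ is strict.

Let $v$ be tolerant, and let $\bar s$ be the average of $s_u$ over $u\in N$. Then
\[
\Lambda=d(1-2\bar s),\qquad \E Y\le dp(1+\bar s),\qquad \frac\tau d\ge\frac1k=\Bigl(2-\frac1k\Bigr)p .
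\]
Put $g=\omega/2$ if $v\in G_1$, and $g=0$ otherwise. Lemma~\ref{lem:waste} gives $\E W/(2d)\ge gp$. By Lemma~\ref{lem:tolerant},
\begin{align*}
\frac{\mu_v}p&\ge(1-2s_v)\Bigl(1+\frac{\bar s+g-1/k}{1-2\bar s}\Bigr)-\frac{64}k-\frac{16}{hk}\\
&\ge1-2s_v+\frac{\bar s+g}2-\frac{66}k-\frac{16}{hk}
\ \ge\ 1-2s_v+\frac{\bar s+g}2-\frac\sigma{20}.
\end{align*}
This proves the bound on $R$. If $v\in G_1$, then $g=50s_v$. If $v\in G_{i+1}\setminus G_i$ with $i<T$, then $\bar s\ge\eps\sigma_i=100s_v$. In both cases $\mu_v/p\ge1+23s_v-\sigma/20\ge1+\sigma$.
\end{proof}

\begin{lemma}\label{lem:second}
For every $h\ge1/p$, there is a random stable set containing each strict vertex with probability at least $p-1/h$, and each vertex of $R$ with probability at least $1.4p$.
\end{lemma}
\begin{proof}
Freeze all tolerant vertices. Form $X$ by selecting each vertex with $\tau(v)\ge T$ independently with probability $3/(4k)$. Give every strict vertex rate one and target $p$, and apply Lemma~\ref{lem:calibrate}. Delete from $S$ all overloaded vertices of $X$. The remaining set is stable.

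Every vertex $u$ satisfies $\mu_u\le3/(4k)$ and $\mu_u+p\lambda_u\le2p$. The bound for strict vertices follows from Lemmas~\ref{lem:calibrate} and~\ref{lem:strict}. Moreover, a strict vertex $u$ has expected load at most $3/4$, so~\eqref{eq:strict} gives
\[
\Pp(u\in S\mid X)\le\frac{a_u}{1+\Lambda_u}\le4\Bigl(\mu_u+\frac1h\Bigr)\le8p .
\]

Let $v\in R$, and condition on $v\in X$. By Lemma~\ref{lem:cover}, the strict outneighbors of $v$ contribute at most $8p\eps d\le8\eps\tau$ to its expected load. Their contribution reaches $\tau/20$ with probability at most $160\eps$. The number of outneighbors in $X$ has mean and variance at most $3\tau/4$. By Chebyshev's inequality, it reaches $19\tau/20$ with probability at most $75/(4\tau)\le0.02$. Hence $v$ belongs to the final set with probability at least $0.97\cdot3/(4k)\ge1.4p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} and Theorem~\ref{thm:general}]
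Take $h$ large. Use the set of Lemma~\ref{lem:second} with probability $\sigma/4$, and the set of Lemma~\ref{lem:first} otherwise. A strict vertex is included with probability at least $p-1/h$. For a vertex of $G$ the probability is at least
\[
(1-\sigma/4)(1+\sigma)p\ge(1+\sigma/2)p,
\]
and for a vertex of $R$ it is at least
\[
\bigl((1-\sigma/4)(1-\sigma/20)+1.4\,\sigma/4\bigr)p\ge(1+\sigma/20)p .
\]
There are finitely many stable sets, so these distributions have a limit point as $h\to\infty$. It has the required properties with $\gamma=\sigma/20$.
\end{proof}

\section{Terminal tournaments and minimum outdegree}
We now drop the assumption~\eqref{eq:degrees}. The surplus at tolerant vertices allows a further mixture, which favors the strict vertices.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If the minimum outdegree is at least $k$, every vertex is tolerant. Proposition~\ref{prop:main} then gives $\chif(D)\le2k/(1+\gamma)\le(2-\gamma)k$, which proves (ii).

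A terminal regular tournament on $2k-1$ vertices consists of pairwise adjacent strict vertices. A stable set contains at most one of them, so in this case $\chif(D)\ge2k-1$. Theorem~\ref{thm:general} gives equality.

Suppose that there is no such component. Let $\Gamma$ be the underlying simple graph of the subdigraph induced by the strict vertices. We claim that $\Gamma$ has a proper coloring with $2k-2$ colors. If not, let $K$ be a minimal vertex set such that $\Gamma[K]$ has no such coloring. Then $\Gamma[K]$ is connected and has minimum degree at least $2k-2$. On the other hand, at most $(k-1)|K|$ arcs have their tail in $K$. It follows that $\Gamma[K]$ is $(2k-2)$-regular, that every vertex of $K$ has outdegree $k-1$, that no arc leaves $K$, and that $K$ spans no opposite arcs. By Brooks' theorem~\cite{Brooks}, $\Gamma[K]$ is complete. Thus $D[K]$ is a regular tournament on $2k-1$ vertices. Regular tournaments are strong, so it is a terminal strong component, a contradiction.

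Each color class of $\Gamma$ is stable in $D$. Put $\zeta=\gamma/4$. With probability $\zeta$ take one of the $2k-2$ classes uniformly, and otherwise take the set of Proposition~\ref{prop:main}. A tolerant vertex is included with probability at least $(1-\zeta)(1+\gamma)p\ge(1+\gamma/2)p$. A strict vertex is included with probability at least $(1+\zeta/(2k-2))p$. Therefore
\[
\chif(D)\le\frac{2k-1}{1+\zeta/(2k-2)}\le2k-1-\zeta.\qedhere
\]
\end{proof}

\section{Regular digraphs}\label{sec:regular}
We use independent samples as the first color classes. They remove more outneighbors per color than the bound $2k$ requires, and the following theorem colors what remains.

\begin{theorem}[Knox and \v{S}\'amal~{\cite[Theorem~1]{KS}}]\label{thm:KS}
For every integer $q\ge2$, every digraph has a coloring with $q$ colors in which each vertex shares its color with at most a $2/q$ proportion of its outneighbors.
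\end{theorem}

We also use the local lemma~\cite{EL}: if each of finitely many events has probability at most $x$ and is mutually independent of all but $\Delta$ of the others, and $ex(\Delta+1)\le1$, then with positive probability none occurs. Distances below are measured in the underlying graph.

\subsection{Making the sample local}
\begin{lemma}\label{lem:local}
There is a constant $b$ with the following property. Let $D$ be $d$-regular, where $d=k\tau-1$ and $\tau\ge2$. Let $h=H/k$, and let $j\ge8H/\sigma$ be an integer. Then there are independent pairs of random sets $I_i\subseteq X_i$, for $1\le i\le j$, determined by independent variables attached to the vertices, such that:
\begin{enumerate}
\item[(a)] each $I_i$ is stable, and $\sum_i\Pp(v\in I_i)\ge(1+\sigma/2)jp$ for every $v$;
\item[(b)] the vertices belong to $X_i$ independently, each with probability at most $h$;
\item[(c)] the event $v\in I_i$ depends only on the variables within distance $2b+1$ of $v$.
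\end{enumerate}
\end{lemma}
\begin{proof}
If $\tau\ge T$, select vertices for $X_i$ independently with probability $3/(4k)$, and obtain $I_i$ by deleting the overloaded ones. The Chebyshev estimate in Lemma~\ref{lem:second} gives (a).

Suppose that $\tau<T$. By Lemma~\ref{lem:cover}, every vertex belongs to $G$. Take the process of Lemma~\ref{lem:first} with horizon $h$, so that $\mu_v\ge(1+\sigma)p$ for every $v$. Note that $h\le1$ and $dh\le TH$.

A \emph{chain from $v$} is an induced path $v=v_0,v_1,\ldots,v_{2b}$ of the underlying graph with two properties. All its vertices ring in $[0,h]$, and there are times $h\ge t_0>t_1>\cdots>t_b$ such that some $z_i\in N[v_{2i}]$ rings at time $t_i$. Let $B$ be the set of vertices from which there is a chain.

\paragraph{Chains are rare.}
Fix an induced path. We bound the expected number of choices of the rings $(z_i,t_i)$ by the multivariate Mecke formula~\cite[Chapter~4]{LP}. The ordered times contribute at most $h^{b+1}/(b+1)!$. Each path vertex that is not one of the $z_i$ contributes a further factor of at most $h$. As the path is induced, $N[v_{2i}]$ contains at most three of its vertices and at most $d$ others. The path is therefore a chain with probability at most $h^{2b+1}(d+3/h)^{b+1}h^{b+1}/(b+1)!$. There are at most $(2d)^{2b}$ paths from $v$, so
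\[
\Pp(v\in B)\le h\,\frac{(2TH)^{2b}(TH+3)^{b+1}}{(b+1)!}\le\frac{\sigma p}4
\]
for a sufficiently large constant $b$.

\paragraph{Influence travels along chains.}
The event $v\in B$ depends only on the clocks within distance $2b+1$ of $v$. Take two realizations whose clocks and coins agree within this distance. Suppose that the state of $v$, meaning its presence and its counter, differs between them at some time in $[0,h]$. We show that $v\in B$.

Let $s(w)$ be the first time at which the state of $w$ differs. Consider a vertex $w$ within distance $2b$ of $v$ with $s(w)\le h$. It has rung by time $s(w)$, since otherwise it is absent in both realizations. Some $z\in N[w]$ rings at time $s(w)$. If no outneighbor of $w$ has differed earlier, step~1 has the same effect on $N[w]$ in both realizations. A difference can then arise only if $z\ne w$ and $z$ is inserted in exactly one realization, so that $s(z)=s(w)$. Hence $w$ has an outneighbor $w'$ such that either $s(w')<s(w)$, or $s(w')=s(w)$ and $w'$ is the vertex ringing at that time. The second alternative cannot occur twice in succession.

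Iterating from $v$ gives a path that reaches distance $2b$. Along it, $s$ is nonincreasing and takes each value at most twice. A shortest subsequence that still forms a path between the same ends is induced. Its first $2b+1$ vertices form a chain, with $t_i=s(v_{2i})$.

It follows that, for each fixed $s\le h$, membership of $v$ in $S_s\setminus B$ depends only on the variables within distance $2b+1$ of $v$.

\paragraph{The samples.}
Run the process independently $j$ times. In run $i$, let $I_i=S_{(i-1)h/j}\setminus B$, and let $X_i$ be the set of vertices that ring in $[0,h]$. Then (b) and (c) hold. A vertex enters only at its own rings, so $\Pp(v\in S_{s+\delta})\le\Pp(v\in S_s)+\delta$ for $\delta\ge0$. Therefore
\[
\frac1j\sum_{i=1}^j\Pp(v\in I_i)\ge\mu_v-\frac hj-\frac{\sigma p}4\ge\Bigl(1+\frac\sigma2\Bigr)p.\qedhere
\]
\end{proof}

\subsection{Completing the coloring}
\begin{proof}[Proof of Theorem~\ref{thm:regular}]
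If $r<k$, the underlying graph has maximum degree at most $2k-2$, and a greedy proper coloring suffices. Let $r\ge k$, and put $\tau=\lfloor r/k\rfloor+1$ and $d=k\tau-1$. The Cartesian product of $D$ with a complete digraph on $d-r+1$ vertices is $d$-regular, contains $D$, and has the same value of $\tau$. We may thus assume that $r=d$.

Suppose first that $\tau>k$. Color the vertices independently and uniformly with $\lceil3k/2\rceil$ colors. The expected number of outneighbors sharing the color of a vertex is at most $2\tau/3$. By Chernoff's bound, this number reaches $\tau$ with probability at most $e^{-\tau/15}$. Each such event shares a variable with at most $(d+1)^2\le\tau^4$ others, and the local lemma applies.

Now let $2\le\tau\le k$. Put $\beta=\sigma/(100H^2)$ and $j=\lfloor\beta k\rfloor$. Take the sets of Lemma~\ref{lem:local}, and let $Q=I_1\cup\cdots\cup I_j$. We show that, with positive probability,
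\begin{equation}\label{eq:covered}
|N(v)\cap Q|\ge(1+\sigma/4)\,jpd\qquad\text{for every }v.
\end{equation}
Fix $v$. Put $Y_i=|N(v)\cap I_i|$, and let $n_u$ be the number of sets $X_i$ containing $u$. Then
\[
|N(v)\cap Q|\ge\sum_{i=1}^jY_i-\sum_{u\in N(v)}(n_u-1)_+ .
\]

The variables $Y_i$ are independent and nonnegative. Their sum has mean at least $(1+\sigma/2)jpd$, and $\E Y_i^2\le dh+(dh)^2\le2(dh)^2$ by (b). The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives the standard estimate
\[
\Pp\Bigl(\sum_iY_i\le\sum_i\E Y_i-\xi\Bigr)\le\exp\Bigl(-\frac{\xi^2}{2\sum_i\E Y_i^2}\Bigr).
\]
For $\xi=\sigma jpd/8$, this probability is $e^{-\Omega(k)}$.

The variables $n_u$ are also independent. With $x=jh\le1$ we have $\Pp(n_u=l)\le x^l/l!$, and hence $\E e^{(n_u-1)_+}\le1+5x^2$. So $\sum_{u\in N(v)}(n_u-1)_+$ exceeds $6x^2d$ with probability at most $e^{-x^2d}=e^{-\Omega(k)}$. The choice of $\beta$ ensures that $6x^2d\le\xi$.

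Thus~\eqref{eq:covered} fails at a given vertex with probability $e^{-\Omega(k)}$. By (c) and the bound $d\le k^2$, this event shares variables with only $k^{O(1)}$ others. For large $k$, the local lemma gives an outcome satisfying~\eqref{eq:covered}.

Give each vertex of $Q$ the least color $i$ for which it belongs to $I_i$. These $j$ classes are stable. Put $q=\lceil2k-(1+\sigma/4)j\rceil$. Since $p\ge1/(2k)$, every outdegree in $D-Q$ is at most $dq/(2k)$. Theorem~\ref{thm:KS} colors $D-Q$ with $q$ new colors so that each vertex has at most $d/k$ outneighbors of its own color. The total number of colors is at most $2k-\sigma j/4+1$, which is at most $(2-\beta\sigma/8)k\le2k-1$ for large $k$.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:general} also determines the extremal value for every sufficiently small real proportion $\alpha$ in place of $1/k$. With $k=\lceil1/\alpha\rceil$ we have $1/k\le\alpha<1/(k-1)$, so both the upper bound and the tournament example apply. The extremal value is $2\lceil1/\alpha\rceil-1$.

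The argument needs $k$ to be large for a specific reason. At tolerant vertices, the basic estimate falls short of $1/(2k-1)$ by a factor $1-O(1/k)$, and waste recovers a small constant factor. For $k=2$ the shortfall is far greater than the gain proved here, so that case needs a much sharper analysis or another construction.

The best constants in Theorem~\ref{thm:gap} are not known. Deleting a vertex from an extremal tournament leaves a digraph of value $2k-2$, and we ask whether this is the second largest value when $k$ is large. In a regular tournament on $4k-1$ vertices every stable set has at most three vertices, so the coefficient of $k$ in part~(ii) cannot be smaller than $4/3$.

Finally, we do not know whether regularity can be removed from Theorem~\ref{thm:regular}. Proposition~\ref{prop:main} places no condition on indegrees, but our passage to an integral coloring relies on the local lemma. By Theorem~\ref{thm:general}, a negative answer to the question of Gir\~ao, Kittipassorn and Popielarz for large $k$ could not come from a fractional obstruction.

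\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon. Splitting digraphs. \emph{Combin. Probab. Comput.}, 15:933--937, 2006.
\bibitem{ACKK} M.~Anastos, O.~Cooley, M.~Kang and M.~Kwan. Partitioning problems via random processes. arXiv:2307.06453.
\bibitem{ALSS} M.~Anastos, A.~Lamaison, R.~Steiner and T.~Szab\'o. Majority colorings of sparse digraphs. \emph{Electron. J. Combin.}, 28(2):P2.31, 2021.
\bibitem{ABG} M.~Anholcer, B.~Bosek and J.~Grytczuk. Majority choosability of digraphs. \emph{Electron. J. Combin.}, 24(3):P3.57, 2017.
\bibitem{MrsCorrect} M.~Anholcer, B.~Bosek, J.~Grytczuk, G.~Gutowski, J.~Przyby{\l}o and M.~Zaj\c{a}c. Mrs.\ Correct and majority colorings. arXiv:2207.09739.
\bibitem{BM} W.~Ben-Ameur and A.~Maddaloni. Fractional majority coloring of digraphs: bounds and inapproximability. arXiv:2610.11997.
\bibitem{Brooks} R.~L.~Brooks. On colouring the nodes of a network. \emph{Proc. Cambridge Philos. Soc.}, 37:194--197, 1941.
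\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.
\bibitem{GKP} A.~Gir\~ao, T.~Kittipassorn and K.~Popielarz. Generalized majority colourings of digraphs. \emph{Combin. Probab. Comput.}, 26:850--855, 2017.
\bibitem{KS} F.~Knox and R.~\v{S}\'amal. Linear bound for majority colourings of digraphs. \emph{Electron. J. Combin.}, 25(3):P3.29, 2018.
\bibitem{KOSZW} S.~Kreutzer, S.~Oum, P.~Seymour, D.~van der Zypen and D.~R.~Wood. Majority colourings of digraphs. \emph{Electron. J. Combin.}, 24(2):P2.25, 2017.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\end{thebibliography}
\end{document}
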